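\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,esint,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\AQ}{\mathscr{A}_Q(\R)}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
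\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Optimal regularity for minimizing hypercurrents mod $2Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an area-minimizing current mod $2Q$ of codimension one in a $C^2$ submanifold $\Sigma$ of Euclidean space. Where $T$ is close to $Q$ copies of a plane, we bound the second fundamental form of its regular part, uniformly up to the singular set, in terms of the excess and of the second fundamental form of $\Sigma$. At every point of density $Q$ in this region, flat or not, the excess from the tangent cone decays with the optimal exponent $2$. We also show, in every dimension, that $T$ has a second order expansion at each flat point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study area-minimizing hypersurfaces modulo an even integer $p=2Q\geq 4$ near a plane of multiplicity $Q$. The terminology is that of \cite{DLHMS}, and $m\geq 2$ throughout.

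\begin{definition}\label{d:min}
Fix an open set $\Omega\subset\R^{m+n}$ and a complete $C^2$ submanifold $\Sigma\subset\R^{m+n}$ of dimension $m+1$, without boundary. An integer rectifiable $m$-current $T$ in $\Sigma$ is \emph{area minimizing mod $p$} in $\Sigma\cap\Omega$ if its mass cannot be lowered by adding an integer rectifiable boundary mod $p$ supported in $\Sigma\cap\Omega$. We always take $T$ to be a representative mod $p$.
\end{definition}

A point with a planar tangent cone of multiplicity less than $Q$ is regular \cite{White86}. Multiplicity $Q$ does occur at singular points \cite{White79}. Minter and Wickramasekera \cite{MW}, building on \cite{Wic}, proved that in Euclidean space $T$ is a multivalued graph of generalized class $C^{1,\alpha}$ near such a point, for some $\alpha>0$. De Lellis, Hirsch, Marchese, Spolaor and Stuvard \cite{DHMSS} proved a power decay of the excess in the generality of Definition \ref{d:min}. To recall it, set $\bA:=\|A_\Sigma\|_\infty$ and, for a cone $\bS$,
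\[
\bE(T,\bS,q,r):=\frac1{r^{m+2}}\int_{\bB_r(q)}\dist^2(q'-q,\bS)\,d\|T\|(q')\,.
\]
Let $\bar\bE(T,q,r)$ be the minimum of this quantity among the $m$-planes of $T_q\Sigma$.

\begin{assumption}\label{a:main}
$T$ is as in Definition \ref{d:min}, $\Theta_T(q)\geq Q$, $\bB_r(q)\subset\Omega\setminus\spt^p(\partial T)$, $\|T\|(\bB_r(q))<(Q+\frac12)\omega_mr^m$, and
\[
\bmm:=\bar\bE(T,q,r)+r^2\bA^2\leq\eps\,.
\]
\end{assumption}

The main result of \cite{DHMSS} is that, if $\eps$ is small and $Q\cur\pi$ is a tangent cone at $q$, then $\bE(T,\pi,q,\rho)\leq C(\rho/r)^\alpha\bmm$ for some $\alpha>0$. In \cite{Fine} the exponent is raised to any number below $2$ when $\Sigma$ is of class $C^{3,\alpha}$. We reach the endpoint, and we do not need the tangent cone to be flat.

\begin{theorem}\label{t:decay}
There are $\eps,C>0$, depending only on $m,n,Q$, with the following property. Let Assumption \ref{a:main} hold and let $\bS$ be the support of the unique tangent cone at $q$. Then
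\begin{equation}\label{e:pointwise}
\dist(q'-q,\bS)\leq C\,\bmm^{1/2}\,\frac{|q'-q|^2}{r}\qquad\forall q'\in\spt(T)\cap\bB_{r/2}(q)\,.
\end{equation}
In particular $\bE(T,\bS,q,\rho)\leq C(\rho/r)^2\,\bmm$ for every $\rho<r/2$.
\end{theorem}

The constant does not deteriorate as the tangent cone closes up to a plane. This uniformity goes together with a curvature estimate. Call a point regular if near it $T$ is, mod $p$, a multiple of a $C^1$ submanifold. Denote by $A_T$ the second fundamental form of the regular part in $\R^{m+n}$.

\begin{theorem}\label{t:curvature}
There are $\eps,\sigma,C>0$, depending only on $m,n,Q$, such that under Assumption \ref{a:main} the regular part of $T$ in $\bB_{\sigma r}(q)$ is of class $C^{1,1}$ and
\[
r^2\,\|A_T\|^2_{L^\infty({\rm Reg}(T)\cap\bB_{\sigma r}(q))}\leq C\,\big(\bar\bE(T,q,r)+r^2\bA^2\big)\,.
\]
\end{theorem}

Both theorems are optimal. In Appendix \ref{s:example} we give, for all $m$ and $Q$, a flat singular point where the excess is comparable to $\rho^2$ and $|A_T|$ has no limit. Minimality cannot be weakened to stability, because of the branched examples of \cite{SW}. Although $A_T$ may be discontinuous, the second order blow-up at a flat point is unique.

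\begin{theorem}\label{t:taylor}
Let $T$ be as in Definition \ref{d:min}, with tangent cone $Q\cur\pi$ at $q\in\Omega\setminus\spt^p(\partial T)$. Let $u_1\leq\dots\leq u_Q$ be the heights over $\pi$, measured in $T_q\Sigma$, of the sheets of $T$ near $q$. There are homogeneous harmonic polynomials $P_0$ and $P$ of degree $2$, possibly zero, such that
\[
u_i(x)=P_0(x)+a_i(x)\,|P(x)|+o(|x|^2)\qquad\mbox{as }x\to0\,.
\]
Here $(a_1,\dots,a_Q)$ is a unit vector with zero sum, constant on each component of $\{P\neq0\}$. In particular $\lim_{\rho\downarrow0}\rho^{-2}\bE(T,\pi,q,\rho)$ exists.
\end{theorem}

The closest earlier results are the following. Krummel, Minter and Wickramasekera \cite{KMW} show that the planar frequency is almost monotone at flat points, and observe that for minimizers mod $p$ its limit is at least $2$. In Euclidean space, quadratic decay at a \emph{flat} point can be extracted from these facts. Minter and Stanbury \cite{MS} use the planar frequency to prove $C^{1,1}$ regularity, and then smoothness of the sheets, provided that all classical singularities are immersed. This proviso is automatic for $p=4$, where the structure of $T$ is known from \cite{White79}, but not for $p\geq6$. Theorem \ref{t:curvature} makes no such hypothesis. For $m=2$ and $\Sigma$ of class $C^{3,\alpha}$, Skorobogatova, Spolaor and Stuvard \cite{SSS} prove uniqueness of blow-ups of every order, with a rate. Theorem \ref{t:taylor} holds in all dimensions, but it gives no rate, and when $P=0$ it does not identify the order at which the sheets separate. We leave these two questions open.

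The difficulty in Theorems \ref{t:decay} and \ref{t:curvature} lies at the non-flat singularities close to a flat one. There the frequency falls from about $2$ to $1$, and a slow start of this fall would make the curvature unbounded. We exclude this by a gap inequality for the Weiss energy \cite{Weiss} of the linearized problem, Proposition \ref{p:gap}. It plays the role that the epiperimetric inequality for negative energies plays in \cite{CSV}. Its proof linearizes the \emph{inner} variation formula around a harmonic quadratic polynomial, and so it needs no description of the free boundary near the critical set. The same linearization yields approximate conservation laws for the Hessian of the polynomial, and these lead to Theorem \ref{t:taylor}. Our starting points are the decay theorem of \cite{DHMSS} and the linear theory of \cite{Linear,Fine}. No center manifold is used.

\section{Notation and preliminaries}

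\subsection{Notation}
Constants are \emph{geometric} if they depend only on $m,n,Q$; this is the case for $C$ and $c$ unless we say otherwise. Balls of $\R^m$ are denoted by $B_r(x)$. A \emph{$Q$-point} is a point where $\Theta_T\geq Q$. An \emph{open book} is a union of at most $2Q$ half-planes of dimension $m$, its pages, with a common boundary.

A point of the space $\AQ$ of \cite{Linear} consists of numbers $a_1\leq\dots\leq a_Q$ and of a sign, which is forgotten when $a_1=a_Q$. For an $\AQ$-valued map $u$ we write $u_i$ for the values, $\sg_u$ for the sign, $\bar u$ for the average and $\mathring u$ for the map with values $u_i-\bar u$. We set
\[
|u|^2=\sum_iu_i^2\,,\quad|Du|^2=\sum_i|\nabla u_i|^2\,,\quad Z=\{u_1=u_Q\}\,,\quad\Omega^\pm=\{\sg_u=\pm1\}\setminus Z\,.
\]
The space $\AQ$ is the product of a line with two copies of the convex cone $\mathcal C=\{a_1\leq\dots\leq a_Q,\ \sum a_i=0\}$ glued at the vertex. With its length distance $d$ it is therefore a CAT(0) space. This distance is within a factor $\sqrt2$ of the one in \cite{Linear}, and it gives the same Dirichlet energy $\Dir(u)=\int|Du|^2$.

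Given $q\in\Sigma$ and a plane $\pi\subset T_q\Sigma$, we use coordinates in which $q=0$, $\pi=\R^m$ and $T_0\Sigma=\R^m\times\R$. Locally $\Sigma$ is the graph of a map $\Psi$ on $T_0\Sigma$ with $\Psi(0)=0$, $D\Psi(0)=0$ and $|D^2\Psi|\leq C\bA$. The \emph{lifted graph} of a function $f$ is $\{(x,f(x),\Psi(x,f(x)))\}$. For a Lipschitz $\AQ$-valued map $u$, $\bG_u$ is the sum of the lifted graphs of the $u_i$, oriented by $\sg_u$. It has no boundary mod $p$ over the interior of the domain \cite[Section 4]{Linear}.

The metric $g=\delta+D\Psi^TD\Psi$ induced on $T_0\Sigma$ satisfies
\begin{equation}\label{e:metric}
|g(X)-\delta|\leq C\bA^2|X|^2\,,\qquad|Dg(X)|\leq C\bA^2|X|\,.
\end{equation}
Consider a sum of graphs with bounded slope contained in $\{|X|\leq C|x|\}$. By \eqref{e:metric}, its first variations along a field $Y$ in the metrics $g$ and $\delta$ differ by at most
\begin{equation}\label{e:fv-error}
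C\bA^2\int\big(|x|^2|DY|+|x||Y|\big)\,dx\,.
\end{equation}

\subsection{Known results}
The first group of facts comes from \cite{DHMSS}.

\begin{theorem}\label{t:known}
There are geometric $\eps_0,\alpha_0,C>0$ such that the following holds. Let Assumption \ref{a:main} be satisfied with $q=0$, $r=1$, $\eps=\eps_0$, and let $\pi_0$ realize $\bar\bE(T,0,1)$.
\begin{itemize}
\item[(a)] For every plane $\pi\subset T_0\Sigma$ we have $|\p_\pi^\perp(q')|^2\leq C(\bE(T,\pi,0,1)+\bA^2)$ on $\spt(T)\cap\bB_{15/16}$.
\item[(b)] There is an open book $\bS\subset T_0\Sigma$, at Hausdorff distance at most $C\bmm^{1/2}$ from $\pi_0$ in $\bB_1$, such that $\bE(T,\bS,0,\rho)\leq C\rho^{\alpha_0}\bmm$ for $\rho\leq\frac12$.
\item[(c)] Let $x\in B_{1/4}\subset\pi_0$ and suppose that no $Q$-point of $\bB_{7/8}$ projects into $B_{1/50}(x)$. Then over $B_{1/100}(x)$ the part of $T$ in $\bB_{7/8}$ is the sum of $Q$ equally oriented lifted graphs of class $C^{1,1/2}$, with slope at most $C\bmm^{1/2}$. Any two of them are equal or disjoint.
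\end{itemize}
\end{theorem}

Part (a) is \cite[Lemma 2.4]{DHMSS} and (c) is contained in \cite[Propositions 4.3 and 4.5]{DHMSS}. Part (b) is proved in \cite[Section 3.1]{DHMSS}: the iteration there produces $\bS$ from the hypothesis $\Theta_T(0)\geq Q$, and the flat tangent cone is used only afterwards, to identify $\bS$ with a plane. For Euclidean $\Sigma$ see also \cite[Theorem A]{MW}.

The second group concerns the linear problem; see \cite{Linear} and \cite[Theorems 3.1 and 3.6]{Fine}.

\begin{theorem}\label{t:linear}
Let $v$ be a $\Dir$-minimizing $\AQ$-valued map on a ball.
\begin{itemize}
\item[(a)] $v$ is locally Lipschitz, $\bar v$ is harmonic and $\mathring v$ is $\Dir$-minimizing. Weak $W^{1,2}$ limits of minimizers are locally minimizing. Moreover $\int_{B_s}|Dv|^2=\int_{\partial B_s}\sum_iv_i\partial_rv_i$, and for compactly supported Lipschitz fields $X$
\begin{equation}\label{e:inner}
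\int\Big(|Dv|^2\,{\rm div}X-2\sum_{i,k,l}\partial_kv_i\,\partial_lv_i\,\partial_kX^l\Big)=0\,.
\end{equation}
\item[(b)] If $\mathring v\not\equiv0$ and $\mathring v(0)=0$, the frequency $s\int_{B_s}|D\mathring v|^2/\int_{\partial B_s}|\mathring v|^2$ is nondecreasing, and it tends to a positive integer as $s\downarrow0$.
\item[(c)] If $\mathring v\not\equiv0$, the $v_i$ are harmonic off $Z$. Outside a closed set of dimension at most $m-2$, $Z$ is a $C^1$ hypersurface separating $\Omega^+$ from $\Omega^-$. The $v_i$ are $C^1$ up to it from either side, and $|D\mathring v|$ has the same limit from both sides.
\end{itemize}
\end{theorem}

We also use the following fact from \cite{Fine}, and recall its proof.

\begin{lemma}\label{l:homogeneous}
If $v=\mathring v\not\equiv0$ is $\Dir$-minimizing and $2$-homogeneous, then $P=\sg_v|v|$ is a harmonic polynomial and $(v_1,\dots,v_Q)/|v|$ is constant on each component of $\{P\neq0\}$.
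\end{lemma}

\begin{proof}
On a component $U$ of $\{v\neq0\}$ the functions $v_{i+1}-v_i$ are nonnegative, homogeneous, harmonic and zero on $\partial U$. They restrict to multiples of the first Dirichlet eigenfunction of $U\cap\partial B_1$, so $v/|v|$ is constant and $P$ is harmonic in $U$. By Theorem \ref{t:linear}(c), $P$ is then harmonic outside a closed $\mathcal H^{m-1}$-null set. Such a set is removable, since $P$ is locally Lipschitz.
\end{proof}

\subsection{Two elliptic lemmas}
These are of a standard nature and are proved in Appendix \ref{s:elliptic}.

\begin{lemma}\label{l:schauder}
Let $0<\alpha<1$ and let $\phi:B_1\to\R^N$ be Lipschitz, with $|\nabla\phi(x)|\leq K|x|^\alpha$. Assume that for all compactly supported Lipschitz $\zeta$
\begin{equation}\label{e:schauder}
\Big|\int\nabla\phi\cdot\nabla\zeta\Big|\leq\int\big(C_0|x|^\alpha|\nabla\phi|+K|x|^2\big)|\nabla\zeta|+K\int|x||\zeta|\,.
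\end{equation}
Then $\fint_{B_s}|\nabla\phi|^2\leq CK^2s^2$ for $s\leq1$, where $C=C(m,N,\alpha,C_0)$.
\end{lemma}

\begin{lemma}\label{l:sheet}
Let $f\in C^1(B_t(x))$ have a lifted graph which is minimal in $\Sigma$. Let $\ell$ be affine and $\delta^2:=t^{-m-2}\int_{B_t(x)}|f-\ell|^2$. If $\Lip(f)+\delta+t\bA$ is smaller than a geometric constant, then $|\nabla f(x)-\nabla\ell|\leq C(\delta+t\bA)$. Moreover, near $x$ the lifted graph is $C^{1,1}$, with second fundamental form bounded by $C(\delta/t+\bA)$.
\end{lemma}

\subsection{Graphical parametrization}
We convert Theorem \ref{t:known} into an exact description of $T$.

\begin{proposition}\label{p:graph}
There are geometric $\eps_1,\sigma_1,\alpha,C>0$ with the following property. Let Assumption \ref{a:main} hold with $q=0$, and let $\pi\subset T_0\Sigma$ satisfy $\lambda^2:=\bE(T,\pi,0,r)+r^2\bA^2\leq\eps_1$. Then over $\overline B_{\sigma_1r}\subset\pi$ the part of $T$ in $\bB_{r/2}$ equals $\bG_u$ mod $p$, for a map $u$ such that:
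\begin{itemize}
\item[(i)] $u(0)=0$ and $\Lip(u)\leq C\lambda$.
\item[(ii)] $Z$ is the projection of the set of $Q$-points. Off $Z$ the $u_i$ are $C^1$, and their lifted graphs are minimal in $\Sigma$ and locally equal or disjoint.
\item[(iii)] For each $z\in Z$ there are continuous functions $b_{z,i}$, linear on either side of a hyperplane through the origin that does not depend on $i$, with
\[
|u_i(x)-u_i(z)-b_{z,i}(x-z)|\leq C\lambda r^{-\alpha}|x-z|^{1+\alpha}\,.
\]
\item[(iv)] Every $Q$-point in $\bB_{\sigma_1r}$ satisfies Assumption \ref{a:main} at all radii up to $r/2$, with $\eps=C\lambda^2$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r=1$. As $\eps_1\to0$, any limit of the varifolds of such currents is a plane of integer multiplicity at most $Q$, by the compactness and constancy theorems of \cite{Allard}. Hence $\|T\|(\bB_{3/4})\leq(Q+\frac18)\omega_m(\frac34)^m$. By the monotonicity formula, the mass bound of Assumption \ref{a:main} holds in every ball $\bB_s(q')$ with $q'\in\bB_c$ and $s\leq\frac12$.

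Let $q'\in\bB_c$ be a $Q$-point. By Theorem \ref{t:known}(a), $\bar\bE(T,q',\frac12)\leq C\lambda^2$, with an optimal plane within $C\lambda$ of $\pi$. By (b) the same is true at all smaller radii. This gives (iv) and, by (a) again,
\begin{equation}\label{e:cone}
|\p_\pi^\perp(q''-q')|\leq C\lambda|q''-q'|\qquad\forall q''\in\spt(T)\cap\bB_{1/4}(q')\,.
\end{equation}
Let $Z$ be the projection of the set of $Q$-points. It is closed, it contains $0$, and over each of its points there is just one point of $\spt(T)$. The multiplicity of $T$ is $Q$ almost everywhere over $Z$. If $x\notin Z$ is close to $0$, choose a nearest point $z\in Z$ and apply (c) at the $Q$-point above $z$, with radius $8|x-z|$. Near $x$ we find $Q$ equally oriented minimal graphs of slope at most $C\lambda$, not all equal. Together with \eqref{e:cone} this defines $u$ on a ball of geometric radius and proves (i) and (ii). We take $\sigma_1$ to be a tenth of that radius.

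For (iii), project onto $T_0\Sigma$ the book given by (b) at the point above $z$. Its pages lie in the graphs of at most $2Q$ linear functions $\ell_l$, which agree on a hyperplane and satisfy $|\nabla\ell_l|\leq C\lambda$. The function
\[
\delta_i(x):=\min_l|u_i(z+x)-u_i(z)-\ell_l(x)|
\]
is $C\lambda$-Lipschitz, and $\int_{B_s}\delta_i^2\leq C\lambda^2s^{m+2+\alpha_0}$. Therefore $\delta_i(x)\leq C\lambda|x|^{1+\alpha}$, with $\alpha=\alpha_0/(m+2)$.

Fix a unit vector $e$. For $s\leq s_0$ the continuous function $s\mapsto(u_i(z+se)-u_i(z))/s$ stays in the $C\lambda s_0^\alpha$-neighborhood of the finite set $\{\ell_l(e)\}$. The components of this neighborhood have diameter at most $4QC\lambda s_0^\alpha$. So the function converges as $s\downarrow0$, at the required rate, to one of the $\ell_l(e)$. The $1$-homogeneous function $b_{z,i}$ so defined is continuous. Distinct $\ell_l$ differ everywhere off the hyperplane, so on each side $b_{z,i}$ coincides with one of them.
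\end{proof}

Write $b_i=b_{0,i}$. On a side where $b_1<b_Q$, (iii) shows that $\sg_u$ is constant near $0$ in every closed convex subcone. Hence $s^{-1}u(s\,\cdot)$ converges locally uniformly to an $\AQ$-valued map $b$. The graph of $b$ is the unique tangent cone at $0$. It is minimizing mod $p$ \cite{DLHMS}, and in particular stationary.

Let $\nu_i^\pm$ be the unit conormals of its $2Q$ pages, pointing into the pages, so that $\sum_i\nu_i^+=-\sum_i\nu_i^-$. The \emph{mean plane} is the plane spanned by this vector and by the common boundary of the pages. It lies within $C\lambda$ of $\pi$, so Proposition \ref{p:graph} applies to it with $\lambda^2\leq C\bmm$. Over the mean plane there are coordinates $x=(x_1,y)$ in which
\begin{gather}
b_i(x)=\lambda_i^\pm x_1\quad\mbox{for }\pm x_1>0\,,\qquad\lambda_i^\pm=\tan\varphi_i^\pm\,,\nonumber\\
\sum_i\sin\varphi_i^+=\sum_i\sin\varphi_i^-=0\,,\qquad\sum_i\cos\varphi_i^+=\sum_i\cos\varphi_i^-\,.\label{e:balance}
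\end{gather}
Define the \emph{opening} $\beta:=\max|\lambda_i^\pm|$. By the last identity the largest slope on each side is comparable to $\beta$. By the first two, the slopes on one side cannot all have the same strict sign. Thus
\begin{equation}\label{e:open}
b_Q(x)-b_1(x)\geq c\beta|x_1|\,.
\end{equation}
If $\beta>0$, the signs of $b$ on the two sides are opposite. Otherwise the cone would be a sum of $Q$ equally oriented graphs without boundary. Each would be area minimizing, hence linear, and ordered linear functions coincide. We orient the mean plane so that $\sg_b=\pm1$ on $\{\pm x_1>0\}$.

\section{The two regimes and the proofs of Theorems \ref{t:decay} and \ref{t:curvature}}

For an $\AQ$-valued map $u$ put $H_u(s):=s^{-m-4}\int_{B_s}|u|^2$. Since there is nothing to prove when $\bmm=0$, we may normalize as follows.

\begin{assumption}\label{a:normal}
Assumption \ref{a:main} holds with $q=0$, $r=1/\sigma_1$ and $\eps$ sufficiently small. The map $u:\overline B_1\to\AQ$ parametrizes $T$ over the mean plane. We set $\kappa:=C\bmm^{1/2}>0$, with $C$ so large that $\bA\leq\kappa$ and $H_u(1)\leq\kappa^2$.
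\end{assumption}

There is a critical radius $r_*\approx\beta/\kappa$. Above it $T$ approaches the mean plane quadratically. Below it $T$ is a perturbation of its tangent cone.

\begin{proposition}\label{p:above}
Under Assumption \ref{a:normal} there is $r_*\in[0,1]$ with $c\kappa r_*\leq\beta\leq C\kappa r_*$ such that, for every positive $s\in[r_*,1]$,
\begin{gather}
\Lip(u|_{B_s})\leq C\kappa s\,,\label{e:lip}\\
|u_i(x)-u_i(z)-b_{z,i}(x-z)|\leq C\kappa s^{1-\alpha}|x-z|^{1+\alpha}\qquad\forall x\in B_s,\ z\in Z\cap B_s\,.\label{e:holder}
\end{gather}
\end{proposition}

\begin{proposition}\label{p:below}
There is a geometric $\rho>0$ with the following property. Let Assumption \ref{a:normal} hold and $\beta>0$. In the cylinder $\{|x_1|,|y|<\rho r_*\}$ we have $\Omega^\pm=\{\pm(x_1-\gamma(y))>0\}$, where $\gamma(0)=0$ and $\Lip(\gamma)\leq\frac1{10}$. Moreover $\nabla u_i(x)\to\lambda_i^\pm e_1$ as $x\to0$ in $\Omega^\pm$, and
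\begin{equation}\label{e:below}
\int_{B_s\cap\Omega^\pm}|\nabla u_i-\lambda_i^\pm e_1|^2\leq C\kappa^2s^{m+2}\qquad\forall s\leq\rho r_*\,.
\end{equation}
\end{proposition}

The first proposition is proved in Sections \ref{s:gap} and \ref{s:iteration}, the second in Section \ref{s:below}.

\subsection{Proof of Theorems \ref{t:decay} and \ref{t:curvature}}

\emph{Step 1: curvature at points of density less than $Q$.} Let $q'\in\spt(T)\cap\bB_{\sigma r}(q)$ be such a point and let $q''$ be a nearest $Q$-point. For $\sigma$ small, Proposition \ref{p:graph}(iv) lets us normalize at $q''$, starting from the radius $r/2$, with $\kappa\leq C\bmm^{1/2}$. Then $q'$ lies on the lifted graph of some $u_i$, above a point $x$ with $|x|\leq\frac14$. By the choice of $q''$ and the smallness of $\Lip(u)$, the ball $B=B_{|x|/2}(x)$ does not meet $Z$. There is a vector $\xi$ with
\[
\fint_B|\nabla u_i-\xi|^2\leq C\kappa^2|x|^2\,.
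\]
Indeed, if $2|x|\leq\rho r_*$ this follows from \eqref{e:below}. Otherwise it follows from \eqref{e:lip} with $s=\max\{2|x|,r_*\}$ and $\xi=0$. The Poincar\'e inequality and Lemma \ref{l:sheet} give $|A_T|\leq C\kappa$ near $q'$. In the original scale this reads $|A_T|\leq C\bmm^{1/2}/r$.

\emph{Step 2: proof of Theorem \ref{t:decay}.} Normalize at $q$. By Step 1,
\begin{equation}\label{e:hessian}
|D^2u_i|\leq C\kappa\qquad\mbox{a.e. in }B_c\setminus Z\,.
\end{equation}
We claim that $|u_i(x)-b_i(x)|\leq C\kappa|x|^2$ in $B_1$. If $|x|\geq c'r_*$, for any fixed geometric $c'$, this follows from \eqref{e:lip} and $\beta\leq C\kappa r_*$.

Let $|x|<c'r_*$, with $c'$ small. If $x\in\Omega^\pm$, it is joined to the origin by a path in $\Omega^\pm$ of length at most $C|x|$. So \eqref{e:hessian} and Proposition \ref{p:below} give $|u_i(x)-\lambda_i^\pm x_1|\leq C\kappa|x|^2$ on the closure of $\Omega^\pm$. Evaluating this on $Z$ for $i=1$ and $i=Q$, we get $\beta|\gamma(y)|\leq C\kappa|y|^2$ from \eqref{e:open}. On $\Omega^\pm$ the functions $b_i(x)$ and $\lambda_i^\pm x_1$ differ only where $|x_1|\leq|\gamma(y)|$, and there by at most $2\beta|\gamma(y)|$. The claim follows.

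Since $|\Psi(X)|\leq C\kappa|X|^2$, we obtain \eqref{e:pointwise} over $B_1$. For the other points of $\spt(T)\cap\bB_{r/2}(q)$ it follows from Theorem \ref{t:known}(a) and $\beta\leq C\bmm^{1/2}$.

\emph{Step 3: regular points of density $Q$.} Near such a point, $\spt(T)$ is a $C^1$ manifold $\Gamma$ consisting of $Q$-points with flat tangent cones. Theorem \ref{t:decay}, applied at each of them with radius $r/2$, gives
\[
\dist(q_2-q_1,T_{q_1}\Gamma)\leq C\bmm^{1/2}|q_2-q_1|^2/r\qquad\forall q_1,q_2\in\Gamma\,.
\]
Hence $\Gamma$ is $C^{1,1}$, with $|A_T|\leq C\bmm^{1/2}/r$. This completes the proof of Theorem \ref{t:curvature}. \qed

\section{Proof of Proposition \ref{p:above}: a gap for the Weiss energy}\label{s:gap}

In this section $v\in W^{1,2}(B_1,\AQ)$ is $\Dir$-minimizing. Set
\[
N(s):=s^{-m-3}\int_{\partial B_s}|v|^2\,,\qquad W(s):=s^{-m-2}\int_{B_s}|Dv|^2-2N(s)\,,
\]
so that $H_v(s)=\int_0^1N(st)\,t^{m+3}dt$. The identities in Theorem \ref{t:linear}(a) give, in the usual way,
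\begin{equation}\label{e:weiss}
N'(s)=\frac{2W(s)}s\,,\qquad W'(s)=\frac2{s^{m+4}}\int_{\partial B_s}\sum_i|x\cdot\nabla v_i-2v_i|^2\,.
\end{equation}
The function $W$ is the sum of the corresponding functions for $\bar v$ (counted $Q$ times) and for $\mathring v$.

\begin{lemma}\label{l:order}
If $|v(x)|\leq C|x|^{1+\alpha}$ for some $\alpha>0$, then $H_v$ is nondecreasing.
\end{lemma}

\begin{proof}
Each of $\bar v$ and $\mathring v$ either vanishes or has frequency larger than $1$ at the origin. That frequency is an integer, so it is at least $2$, and the same holds at every radius. This means that $W\geq0$.
\end{proof}

\subsection{The signed modulus}
Suppose now that $v=\mathring v$, and let $h:=\sg_v|v|\in W^{1,2}(B_1)$. Let $\mathcal P$ be the space of homogeneous harmonic polynomials of degree $2$. Write $h=P+f$, where $P\in\mathcal P$ and $f$ is orthogonal to $\mathcal P$ in $L^2(\partial B_1)$. The matrix
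\[
\mathcal R:=\sum_i\nabla v_i\otimes\nabla v_i-\nabla h\otimes\nabla h
\]
is nonnegative, because it is the Gram matrix of the components of the $\partial_kv$ orthogonal to $v$. Define
\[
\Xi(v):=\int_{B_1}\big(|\nabla f|^2+\tr\mathcal R\big)+\int_{\partial B_1}f^2\,.
\]
Since $P$ is in the kernel of the quadratic form $\int_{B_1}|\nabla h|^2-2\int_{\partial B_1}h^2$, we have
\begin{equation}\label{e:xi}
W(1)=\Xi(v)-3\int_{\partial B_1}f^2\,,\qquad\mbox{and hence}\qquad|W(1)|\leq2\,\Xi(v)\,.
\end{equation}
Insert $\sum_i\nabla v_i\otimes\nabla v_i=\nabla(P+f)\otimes\nabla(P+f)+\mathcal R$ in \eqref{e:inner}. The term quadratic in $P$ vanishes, as $P$ is harmonic. The mixed term equals $-2\int\nabla f\cdot\nabla(X\cdot\nabla P)$; this is an integration by parts for smooth $f$, and follows by density in general. Therefore
\begin{equation}\label{e:linearized}
\Big|\int_{B_1}\nabla f\cdot\nabla(X\cdot\nabla P)\Big|\leq C\,\Lip(X)\,\Xi(v)
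\end{equation}
for every Lipschitz field $X$ that vanishes on $\partial B_1$.

\begin{proposition}\label{p:gap}
There are $\theta\in(0,1)$ and $C$, depending only on $m$ and $Q$, such that every $\Dir$-minimizing $v=\mathring v$ satisfies
\[
\Xi(v)\leq C\big(W(1)_++W(1)-W(\theta)\big)\,.
\]
\end{proposition}

\begin{proof}
If not, there are minimizers $v^k$, normalized by $\int_{\partial B_1}|v^k|^2=1$, with
\begin{equation}\label{e:contra}
W_k(1)_++W_k(1)-W_k(1/k)<\Xi_k/k\,.
\end{equation}
By \eqref{e:xi}, for $k\geq4$ we have $\Xi_k\leq4\int_{\partial B_1}f_k^2\leq4$. So the energies are bounded. Up to a subsequence, $v^k$ converges weakly in $W^{1,2}(B_1)$ and strongly in $L^2(\partial B_1)$ to a nonzero minimizer. By \eqref{e:weiss} and \eqref{e:contra} the limit is $2$-homogeneous. By Lemma \ref{l:homogeneous} its signed modulus is some $P\in\mathcal P\setminus\{0\}$. Consequently $P_k\to P$ and $\Xi_k\to0$.

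Passing to a further subsequence, $f_k/\Xi_k^{1/2}$ converges weakly in $W^{1,2}(B_1)$ to a function $f$. It is orthogonal to $\mathcal P$ on $\partial B_1$, and $\int_{\partial B_1}f^2\geq\frac14$. Almost everywhere,
\[
|x\cdot\nabla f_k-2f_k|^2=|x\cdot\nabla h_k-2h_k|^2\leq\sum_i|x\cdot\nabla v^k_i-2v^k_i|^2\,.
\]
So \eqref{e:weiss} and \eqref{e:contra} show that $f$ is $2$-homogeneous.

Divide \eqref{e:linearized} by $\Xi_k^{1/2}$ and let $k\to\infty$. We get $\int\nabla f\cdot\nabla(X\cdot\nabla P)=0$ for all $X\in C_c^\infty(B_1,\R^m)$. Choosing $X=\zeta\nabla P/|\nabla P|^2$, we see that $f$ is harmonic outside $\{\nabla P=0\}$. This set is a subspace of codimension at least $2$, since $D^2P$ is trace free and nonzero. It has zero capacity, so $f$ is harmonic in $B_1$. Thus $f\in\mathcal P$, which forces $f=0$, a contradiction.
\end{proof}

\begin{corollary}\label{c:three}
There is a geometric $\vartheta\in(0,\theta]$ such that every $\Dir$-minimizing $v$ satisfies $W(\vartheta s)\leq2W(s)$ for all $s\leq1$. Consequently
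\begin{equation}\label{e:three}
H_v(\vartheta^2)-2H_v(\vartheta)\geq H_v(\vartheta)-2H_v(1)\,.
\end{equation}
\end{corollary}

\begin{proof}
Let first $v=\mathring v$ and, by scaling, $s=1$. If $W(1)\geq0$, the claim follows from monotonicity. If $W(1)<0$, Proposition \ref{p:gap} and \eqref{e:xi} give $-W(1)\leq2C(W(1)-W(\theta))$. That is, $W(\theta)\leq(1+\frac1{2C})W(1)$. A fixed number of iterations yields the factor $2$.

For a harmonic function, $W(s)=\sum_{k\geq0}(k-2)c_k^2s^{2k-4}$, and the claim holds term by term once $\vartheta\leq\frac12$. Adding the two contributions proves the first statement.

Since $sH_v'(s)=2\int_0^1W(st)t^{m+3}dt$, we get $\vartheta sH_v'(\vartheta s)\leq2sH_v'(s)$. Integrating against $ds/s$ on $(\vartheta,1)$ gives \eqref{e:three}.
\end{proof}

\section{Proof of Proposition \ref{p:above}: harmonic approximation and iteration}\label{s:iteration}

We first compare $u$ with a minimizer of the Dirichlet energy, with a superquadratic error.

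\begin{lemma}\label{l:approx}
Let Assumption \ref{a:normal} hold, and suppose that $\Lip(u|_{B_s})\leq L$ and $s\bA\leq L$, with $L$ small. Let $v$ be $\Dir$-minimizing in $B_s$, with the same trace as $u$. Then
\[
\fint_{B_s}\big(s^{-2}d(u,v)^2+|\nabla d(u,v)|^2\big)\leq CL^3\,.
\]
\end{lemma}

\begin{proof}
Scale to $s=1$. Radial truncation decreases the energy, so $|v|\leq L$. The area of the lifted graph of a function $f$ is
\[
\int\Big(\sqrt{1+|\nabla f|^2}+R(x,f,\nabla f)\Big)\,,
\]
where $\sqrt{1+|\xi|^2}+R(x,t,\xi)$ is the length of $(-\xi,1)$ for the quadratic form $(\det g)g^{-1}$ at $(x,t)$. By \eqref{e:metric},
\[
|R(x,t,\xi)-R(x,0,0)|\leq C\bA^2(|t|+|\xi|)\qquad\mbox{for }|x|,|t|\leq1\mbox{ and all }\xi\,.
\]
Let $w$ be a Lipschitz map with the same trace as $u$, such that $|w|\leq L$ and $\Dir(w)\leq CL^2$. The current $\bG_w-\bG_u$ is a cycle mod $p$ in a chart of $\Sigma$, hence a boundary mod $p$. So the mass of $\bG_u$ is at most that of $\bG_w$. Using $1+\frac t2-\frac{t^2}8\leq\sqrt{1+t}\leq1+\frac t2$ we obtain
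\begin{equation}\label{e:almostmin}
\Dir(u)\leq\Dir(w)+CL^3\,.
\end{equation}

Let $\eta_\delta$ be a cutoff equal to $1$ on $B_{1-2\delta}$ and to $0$ outside $B_{1-\delta}$, with $|\nabla\eta_\delta|\leq C/\delta$. Let $w_\delta(x)$ be the point at the fraction $\eta_\delta(x)$ of the geodesic from $u(x)$ to $v(x)$. This map is Lipschitz, because $v$ is locally Lipschitz. Convexity of the distance gives $|w_\delta|\leq L$ and $|Dw_\delta|\leq C(|Du|+|Dv|+d(u,v)/\delta)$. Since $d(u,v)\in W^{1,2}_0(B_1)$, the Poincar\'e inequality in $B_1\setminus B_{1-2\delta}$ shows that $\Dir(w_\delta)\to\Dir(v)$. So \eqref{e:almostmin} holds with $w=v$.

Finally, in a CAT(0) target the midpoint map of $u$ and $v$ has energy at most
\[
\tfrac12\Dir(u)+\tfrac12\Dir(v)-\tfrac14\int|\nabla d(u,v)|^2\,,
\]
see \cite[Section 2.2]{KS}. This quantity is at least $\Dir(v)$. Hence $\int|\nabla d(u,v)|^2\leq CL^3$, and the Poincar\'e inequality concludes the proof.
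\end{proof}

\subsection{Proof of Proposition \ref{p:above}}
Set $r_j:=\vartheta^j$ and $H_j:=H_u(r_j)$. Let $J\geq1$ be the first index with $H_J>4\kappa^2$, and put $r_*:=r_J$. If there is no such index, put $J:=\infty$ and $r_*:=0$.

For all positive $t\in[r_*,1]$ we have $H_u(t)\leq4\vartheta^{-m-4}\kappa^2$. If $\pi$ is the mean plane, it follows that $\bE(T,\pi,0,t)+t^2\bA^2\leq C\kappa^2t^2$. For $r_*\leq s\leq\sigma_1$, Proposition \ref{p:graph} at the radius $t=s/\sigma_1$ gives \eqref{e:lip} and \eqref{e:holder}. For $s\geq\sigma_1$ they follow from the same proposition at the initial radius. In particular $\beta\leq C\kappa r_*$. It remains to prove that $\beta\geq c\kappa r_*$ when $J<\infty$.

For $j\leq J$ apply Lemma \ref{l:approx} in $B_{r_j}$, with $L=C\kappa r_j$. At the radii $r_j,r_{j+1},r_{j+2}$ the values of $H_u$ and $H_v$ differ by at most $C\kappa^{5/2}r_j^{1/2}$. By \eqref{e:three},
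\[
H_{j+2}-2H_{j+1}\geq H_{j+1}-2H_j-C\kappa^{5/2}r_j^{1/2}\,.
\]
Sum over $j<J$. For small $\kappa$ we get $H_{J+1}-2H_J\geq-2H_0-C\kappa^{5/2}\geq-3\kappa^2$. As $H_J>4\kappa^2$, this implies
\begin{equation}\label{e:growth}
H_{J+1}\geq\tfrac54H_J\,.
\end{equation}

Suppose that the lower bound for $\beta$ fails for every choice of $\eps$ and $c$. Then there is a sequence of currents with $\kappa\to0$ and $\beta/(\kappa r_*)\to0$. By \eqref{e:lip} the maps $u(r_*\,\cdot)/(\kappa r_*^2)$ are equi-Lipschitz on $B_1$, so a subsequence converges uniformly to a map $v$. By Lemma \ref{l:approx} and Theorem \ref{t:linear}(a), $v$ is $\Dir$-minimizing. By \eqref{e:holder} with $z=0$, we have $|v(x)|\leq C|x|^{1+\alpha}$. By \eqref{e:growth}, $H_v(\vartheta)\geq\frac54H_v(1)\geq5$. This contradicts Lemma \ref{l:order}. \qed

\section{Proof of Proposition \ref{p:below}}\label{s:below}

Rescale $T$ by the factor $r_*^{-1}$ and keep the same notation. By Proposition \ref{p:above} we now have $\bA+\Lip(u)\leq C\beta$ in $B_1$, and
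\begin{equation}\label{e:beta}
|u_i(x)-u_i(z)-b_{z,i}(x-z)|\leq C\beta|x-z|^{1+\alpha}\,.
\end{equation}
Since $\beta/r_*\leq C\kappa$, it suffices to prove the proposition with $r_*=1$ and with $\beta$ in place of $\kappa$. Smoothness of minimal sheets along a common boundary is known from \cite{Krummel} in smooth ambient manifolds. Here we need an estimate that is uniform as $\beta\to0$, for a metric that is only $C^1$.

\subsection{The free boundary}
Let $z\in Z\cap B_{1/4}$. By \eqref{e:open} and \eqref{e:beta} at the origin, $|z_1|\leq C|z|^{1+\alpha}$ and $|u_i(z)|\leq C\beta|z|^{1+\alpha}$. Recall that $b_i$ depends only on $x_1$ and is $\beta$-Lipschitz. Comparing the expansions at $0$ and at $z$ on $\partial B_{|z|}(z)$, and using homogeneity, we find $|b_{z,i}(x)-b_i(x)|\leq C\beta|z|^\alpha|x|$ for all $x$. Hence
\begin{equation}\label{e:frozen}
|u_i(x)-u_i(z)-b_i(x-z)|\leq C\beta(|x|+|z|)^\alpha|x-z|\qquad\forall x\in B_1\,.
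\end{equation}
For $x\in Z$, \eqref{e:open} and \eqref{e:frozen} give $|x_1-z_1|\leq C(|x|+|z|)^\alpha|x-z|$. So, in a cylinder of small geometric size, $Z$ is contained in a Lipschitz graph $\{x_1=\gamma(y)\}$.

The two regions $\{\pm x_1>C|x|^{1+\alpha}\}$ miss $Z$ and carry opposite signs. Thus every segment crossing the cylinder in the direction $e_1$ meets $Z$. This proves that $\Omega^\pm=\{\pm(x_1-\gamma(y))>0\}$ there, with
\begin{equation}\label{e:gamma}
|\nabla\gamma(y)|\leq C|y|^\alpha\leq\tfrac1{10}\,.
\end{equation}
For $x\in\Omega^\pm$ close to $0$, let $z=(\gamma(y),y)$ and $t=\frac12|x-z|$. The ball $B_t(x)$ misses $Z$, and $b_i(\cdot-z)$ is affine on it. By \eqref{e:frozen} and Lemma \ref{l:sheet},
\begin{equation}\label{e:gradient}
|\nabla u_i(x)-\lambda_i^\pm e_1|\leq C\beta|x|^\alpha\,.
\end{equation}

\subsection{Linearization}
Label the $2Q$ sheets by $j=(i,\pm)$. Write $u^j,\Omega_j,\lambda_j,\varphi_j$ accordingly, and $\epsilon_j=\pm1$. Parametrize $\Omega_j$ over the half-space $\{t>0\}$ by $x=(\gamma(y)+\epsilon_jt\cos\varphi_j,\,y)$, and define
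\[
\phi_j(t,y):=\beta^{-1}\cos\varphi_j\,\big(u^j(x)-\lambda_jx_1\big)\,.
\]
By \eqref{e:gradient}, $|\nabla\phi|\leq C|(t,y)|^\alpha$. All the $u^j$ agree on $Z$, so $\phi(0,y)$ belongs to the plane $\Lambda\subset\R^{2Q}$ spanned by
\[
\mathbf c=(\cos\varphi_j)_j\qquad\mbox{and}\qquad\mathbf s=(\beta^{-1}\sin\varphi_j)_j\,.
\]
These two vectors are uniformly independent: $\mathbf c$ is close to $(1,\dots,1)$, while $\mathbf s$ has zero sum and length comparable to $1$. They correspond to the two averages of Simon \cite{Simon} and Wickramasekera \cite{Wic}, which are also used in \cite{DHMSS}.

Let $\zeta$ be a Lipschitz map from $\{t\geq0\}$ to $\R^{2Q}$, supported near the origin, with $\zeta(0,y)\in\Lambda$. Write its orthogonal projection onto $\Lambda$ as $\xi_v\mathbf c-\xi_o\mathbf s$. On the sheet $j$ consider the field $Y_oe_1+Y_ve_{m+1}$, where
\[
Y_o=\xi_o\,,\qquad Y_v=\lambda_j\xi_o+\beta\zeta_j/\cos\varphi_j
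\]
are regarded as functions of $x\in\Omega_j$. On $Z$ we have $(Y_o,Y_v)=(\xi_o,\beta\xi_v)$ for every $j$.

The first variations of the sheets along these fields, in the metric $g$, add up to zero. To see this, subtract from all the fields one Lipschitz function of $x$ that extends their common boundary value. Along that field $T$ is stationary. The remainders vanish on $Z$, and each sheet is minimal.

With $F(\xi)=\sqrt{1+|\xi|^2}$, the Euclidean first variation of the sheet $j$ is $\int_{\Omega_j}I(\nabla u^j)$, where
\[
I(\xi)=F(\xi)\,\partial_1Y_o+DF(\xi)\cdot(\nabla Y_v-\xi_1\nabla Y_o)\,.
\]
Expanding at $\lambda_je_1$, where $DF$ is parallel to $e_1$, we obtain
\[
I(\lambda_je_1+\eta)=\partial_1(\cos\varphi_jY_o+\sin\varphi_jY_v)+D^2F(\lambda_je_1)\big[\eta,\nabla(Y_v-\lambda_jY_o)\big]+O(|\eta|^2|DY|)\,.
\]
We integrate the three terms with $\eta=\nabla u^j-\lambda_je_1$.

The first integrates to $-\epsilon_j\int(\cos\varphi_j\,\xi_o+\beta\sin\varphi_j\,\xi_v)(0,y)\,dy$. The sum of these over $j$ is zero by \eqref{e:balance}.

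In the second, $D^2F(\lambda_je_1)={\rm diag}(\cos^3\varphi_j,\cos\varphi_j,\dots,\cos\varphi_j)$. Changing variables, it becomes $\beta^2\int\nabla\phi_j\cdot\nabla\zeta_j\,dt\,dy$, with an error at most $C\beta^2\int|\nabla\gamma||\nabla\phi||\nabla\zeta|$.

The third is at most $C\beta^2\int|\nabla\phi|^2|\nabla\zeta|$.

The error \eqref{e:fv-error} carries the factor $\bA^2\leq C\beta^2$. Dividing by $\beta^2$ and using \eqref{e:gamma}, we conclude that \eqref{e:schauder} holds on the half-space for all such $\zeta$, with geometric $C_0$ and $K$.

Extend the component of $\phi$ in $\Lambda$ evenly across $\{t=0\}$, and its component in $\Lambda^\perp$ oddly. The extension is Lipschitz. Given any test function on a full ball, take the even part of its $\Lambda$-component plus the odd part of its $\Lambda^\perp$-component. This is an admissible $\zeta$, so the extension satisfies \eqref{e:schauder} in a ball of geometric radius. Lemma \ref{l:schauder} gives $\fint_{B_s}|\nabla\phi|^2\leq Cs^2$, which is \eqref{e:below}. \qed

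\section{Proof of Theorem \ref{t:taylor}}

\subsection{Approximate conservation laws}
We return to the notation of Proposition \ref{p:gap}.

\begin{lemma}\label{l:drift}
Let $v=\mathring v$ be $\Dir$-minimizing in $B_1$. Let $M$ and $M'$ be the Hessians of the projections onto $\mathcal P$, in $L^2(\partial B_1)$, of $h$ and of $\vartheta^{-2}h(\vartheta\,\cdot)$. Then $M'-M$ is the trace-free part of a symmetric matrix $K$ with $|K|^2+|MK|\leq C\,\Xi(v)$.
\end{lemma}

\begin{proof}
Let $\psi:=\min\{|x|^{-m-2},\vartheta^{-m-2}\}-1$. For $P'\in\mathcal P$ the function $\psi P'$ is harmonic in $B_1\setminus\partial B_\vartheta$. Integrating by parts,
\[
\int_{B_1}\nabla f\cdot\nabla(\psi P')=(m+2)\Big(\vartheta^{-m-3}\int_{\partial B_\vartheta}fP'-\int_{\partial B_1}fP'\Big)\,.
\]
The right side does not change if $f$ is replaced by $h$. It is therefore a dimensional multiple of $\tr((M'-M)D^2P')$. So $M'-M$ is the trace-free part of
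\[
K_{ab}:=c_m\int_{B_1}\nabla f\cdot\nabla(\psi x_ax_b)\,,
\]
for a suitable dimensional $c_m$. Clearly $|K|^2\leq C\,\Xi(v)$. The bound for $|MK|$ is \eqref{e:linearized} with $X=\psi x_ae_b$.
\end{proof}

The increments $K$ will only be square summable. The bound on $MK$ is what forces convergence.

\begin{lemma}\label{l:matrix}
Let $M_j$ be a bounded sequence of trace-free symmetric matrices with $M_{j+1}=M_j+c_j{\rm Id}+K_j$. If $\sum_j(c_j^2+|K_j|^2+|M_jK_j|)<\infty$, then $M_j$ converges.
\end{lemma}

\begin{proof}
The increments of $\tr M_j^2$ are summable, because $\tr M_j=0$. So $|M_j|$ converges, and we may assume that its limit is positive.

For $\xi\neq0$ let $\tau_\xi(M):=\tr(e^{\xi M}-{\rm Id}-\xi M)$. For large $j$, $\tau_\xi(M_j)$ is bounded above and away from zero. Since $|\tr((e^{\xi M_j}-{\rm Id})K_j)|\leq C_\xi|M_jK_j|$, Taylor's formula gives
\[
\tau_\xi(M_{j+1})=(1+\xi c_j)\,\tau_\xi(M_j)+\mbox{a summable sequence}\,.
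\]
Put $\gamma_j:=\sum_{i<j}c_i$. Then $\log\tau_\xi(M_j)-\xi\gamma_j$ converges, and in particular $\gamma_j$ is bounded. Hence the function $\xi\mapsto e^{-\xi\gamma}\tau_\xi(M)$ is the same for all limit points $(M,\gamma)$ of $(M_j,\gamma_j)$.

If $\mu_1,\dots,\mu_m$ are the eigenvalues of $M$, this function is the Laplace transform of the measure $\sum_a\delta_{\mu_a-\gamma}-m\,\delta_{-\gamma}$. As $M\neq0$, the negative part of this measure is a nonzero mass at $-\gamma$. So $\gamma$, and then the spectrum of $M$, do not depend on the limit point.

Let $\mu\neq0$ belong to this spectrum, and let $\Pi(M)$ be the spectral projection of $M$ on a small fixed interval around $\mu$. The map $\Pi$ is smooth near the set of limit points, and it is unchanged by adding small multiples of the identity. In an eigenbasis of $M$, the $(a,b)$ entry of $D\Pi(M)[K]$ is $\pm K_{ab}/(\mu_a-\mu_b)$ if exactly one of $\mu_a,\mu_b$ lies in the interval, and is zero otherwise. Thus
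\[
|D\Pi(M)[K]|\leq C|\Pi(M)K|\leq C|MK|\,.
\]
The increments of $\Pi(M_j)$ are therefore summable. The eigenvalues of $M_j$ converge, and so do the projections associated with their nonzero limits. Hence $M_j$ converges.
\end{proof}

\subsection{Uniqueness of the polynomials}
Assumption \ref{a:main} holds at all small radii, so we may normalize as in Assumption \ref{a:normal}, with $\beta=r_*=0$. Constants may now depend on $T$. By \eqref{e:lip} the maps $u_s:=s^{-2}u(s\,\cdot)$ are locally equi-Lipschitz and bounded by $C|x|^2$. We must show that they have only one limit as $s\downarrow0$.

Let $r_j=\vartheta^j$, and let $v^j$ be $\Dir$-minimizing in $B_1$ with the trace of $u_{r_j}$. By Lemma \ref{l:approx},
\begin{equation}\label{e:close}
\|d(u_{r_j},v^j)\|_{W^{1,2}(B_1)}\leq Cr_j^{1/2}\,.
\end{equation}
The trace theorem gives the same bound in $L^2(\partial B_{\vartheta^i})$ for $i=1,2,3$. Every limit $v$ of the $u_s$ is $\Dir$-minimizing in every ball, again by Lemma \ref{l:approx}.

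The average $\bar v$ of a limit is harmonic and bounded by $C|x|^2$, so it belongs to $\mathcal P$. By \eqref{e:close}, the projections of $\bar u_{r_j}$ onto $\mathcal P$ have increments $O(r_j^{1/2})$. They converge to some $P_0$, and $\bar v=P_0$ for every limit.

Next let $N_j:=\int_{\partial B_1}|\mathring u_{r_j}|^2$ and $D_j:=N_j-N_{j+1}$. Let $W_j$ be the Weiss energy of $\mathring v^j$. By \eqref{e:weiss} and \eqref{e:close},
\begin{equation}\label{e:D}
D_{j+i}=2\int_{\vartheta^{i+1}}^{\vartheta^i}W_j(s)\,\frac{ds}s+O(r_j^{1/2})\,,\qquad i=0,1,2\,.
\end{equation}
Corollary \ref{c:three} gives $D_{j+1}\leq2D_j+Cr_j^{1/2}$, and so $(D_j)_-\leq\frac12(D_{j+1})_-+Cr_j^{1/2}$. The sequence $N_j$ is bounded. Hence $\sum(D_j)_-<\infty$ and, by telescoping, $\sum|D_j|<\infty$.

In particular $N_j$ converges. For a limit $v$ of the $u_{r_j}$, the monotone Weiss energy of $\mathring v$ then has zero integral against $ds/s$ on each interval $(\vartheta^{i+1},\vartheta^i)$, $i\in\mathbb Z$. It must vanish identically, so $v$ is $2$-homogeneous. Any limit of the $u_s$ is a rescaling of such a $v$, and hence is equal to it.

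By \eqref{e:D} and the monotonicity of $W_j$,
\[
|W_j(\vartheta)|+|W_j(\vartheta^2)|\leq C\big(|D_j|+|D_{j+2}|+r_j^{1/2}\big)\,.
\]
Since $\vartheta\leq\theta$, Proposition \ref{p:gap} shows that the numbers $\Xi_j:=\Xi(\vartheta^{-2}\mathring v^j(\vartheta\,\cdot))$ are summable. Let $M_j$ be the Hessian of the projection onto $\mathcal P$ of the signed modulus of $\mathring u_{r_j}$. By Lemma \ref{l:drift} and \eqref{e:close},
\[
M_{j+2}=M_{j+1}+c_j{\rm Id}+K_j\,,\qquad c_j^2+|K_j|^2+|M_{j+1}K_j|\leq C(\Xi_j+r_j^{1/2})\,.
\]
By Lemma \ref{l:matrix} the sequence $M_j$ converges.

In view of Lemma \ref{l:homogeneous}, there is therefore a single $P\in\mathcal P$ such that every limit has the form $v_i=P_0+a_i|P|$, with $\sg_v$ equal to the sign of $P$. Here $a$ is a unit vector of $\mathcal C$, constant on each component of $\{P\neq0\}$. It remains to show that $a$ does not depend on the limit when $P\neq0$.

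\subsection{Uniqueness of the coefficients}
Let $\ell$ be a linear form on $\R^Q$. We claim that if $\ell(a)\leq0$ on $\{P>0\}$ for one limit, then the same holds for every limit. The argument is modelled on the proof of the boundary Harnack principle by De Silva and Savin \cite{DS}.

By \eqref{e:lip}, \eqref{e:hessian} and \eqref{e:metric}, the minimal surface equation in the metric $g$ gives $|\Delta u_i|\leq C|x|$ off $Z$, near the origin. Put $w:=u_Q-u_1$. For $t\in[0,1]$ let $G_t:=(\ell(\mathring u)-tw)_+$ on $\Omega^+$ and $G_t:=0$ elsewhere. This function is continuous and nonnegative, and $\Delta G_t\geq-C|x|$ where it is positive. So the inequality holds near $0$ in the sense of distributions. By the mean value inequality, for small $s$,
\begin{equation}\label{e:mean}
\sup_{B_{s/2}}G_t\leq2^m\,\frac{|\{G_t>0\}\cap B_s|}{|B_s|}\,\sup_{B_s}G_t+Cs^3\,.
\end{equation}
We have $w\geq|\mathring u|/\sqrt Q$, and $|\mathring u_s|\to|P|$ locally uniformly. Hence there is $\eta>0$ such that
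\[
|\{w\leq\eta s^2\}\cap B_s|\leq2^{-m-4}|B_s|\qquad\mbox{for all small }s\,.
\]

Fix $\tau\in(0,1)$. By hypothesis there are arbitrarily small $s_0$ with $\sup_{B_{s_0}}G_0\leq\frac12\eta\tau s_0^2$. Choose one with $Cs_0\leq\eta\tau/32$, where $C$ is the constant in \eqref{e:mean}. Set $s_j=2^{-j}s_0$ and $t_j=\tau(1-2^{-j})$. We show by induction that
\begin{equation}\label{e:induction}
\sup_{B_{s_j}}G_{t_j}\leq2^{-j-1}\eta\tau s_j^2\,.
\end{equation}
If this holds for $j$, then $w\leq\eta s_j^2$ on $\{G_{t_{j+1}}>0\}\cap B_{s_j}$, because $t_{j+1}-t_j=2^{-j-1}\tau$. By \eqref{e:mean},
\[
\sup_{B_{s_{j+1}}}G_{t_{j+1}}\leq\tfrac1{16}2^{-j-1}\eta\tau s_j^2+Cs_j^3\leq\tfrac182^{-j-1}\eta\tau s_j^2\,,
\]
which is \eqref{e:induction} for $j+1$. So $G_\tau=o(|x|^2)$, and every limit satisfies $\ell(a)\leq\tau(a_Q-a_1)$ on $\{P>0\}$. Letting $\tau\downarrow0$ proves the claim.

By the claim, the convex cone generated by the values of $a$ on $\{P>0\}$ is the same for all limits. As $P$ is a quadratic form, $\{P>0\}$ has at most two components. So this cone is generated by one or two unit vectors of $\mathcal C$. Since $\mathcal C$ contains no line, the cone determines the set of these vectors. The same argument applies to $\{P<0\}$.

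There are thus finitely many possible limits. The limit set of the continuous precompact curve $s\mapsto u_s\in C^0(\overline B_1,\AQ)$ is connected, so it is a single map $v$. This proves the expansion. Finally, $\Psi(X)=\frac12D^2\Psi(0)[X,X]+o(|X|^2)$, and therefore
\[
\lim_{\rho\downarrow0}\rho^{-2}\bE(T,\pi,q,\rho)=\int_{B_1}\Big(|v(x)|^2+\frac Q4\big|D^2\Psi(0)[x,x]\big|^2\Big)\,dx\,.\qed
\]

\appendix

\section{Proofs of Lemmas \ref{l:schauder} and \ref{l:sheet}}\label{s:elliptic}

\begin{proof}[Proof of Lemma \ref{l:schauder}]
We may take $K=1$ and, decreasing $\alpha$, assume that $1/\alpha$ is not an integer. Let $\xi_s$ be the mean of $\nabla\phi$ in $B_s$, and $\omega(s)^2:=\fint_{B_s}|\nabla\phi-\xi_s|^2$. Suppose that $\fint_{B_s}|\nabla\phi|^2\leq Cs^{2a}$ for all $s$, where $a<1$ is a multiple of $\alpha$. This is true for $a=\alpha$.

Let $\phi_s$ be the harmonic function in $B_s$ with the trace of $\phi$. Testing \eqref{e:schauder} with $\phi-\phi_s$ gives $\fint_{B_s}|\nabla(\phi-\phi_s)|^2\leq Cs^{2(a+\alpha)}$. The quadratic mean oscillation of a harmonic function in $B_{s/2}$ is at most half of that in $B_s$. Hence
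\[
\omega(s/2)\leq\tfrac12\omega(s)+Cs^{a+\alpha}\,.
\]
Since $a+\alpha\neq1$, it follows that $\omega(s)\leq Cs^{a'}$ with $a'=\min\{a+\alpha,1\}$. As $\xi_s\to0$, also $|\xi_s|\leq C\sum_k\omega(2^{-k}s)\leq Cs^{a'}$. So we may replace $a$ by $a'$, and we reach $a=1$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sheet}]
Scale to $t=1$ and let $K=C(\delta+\bA)$. The lifted graph $\Gamma$ has mean curvature at most $m\bA$ in $\R^{m+n}$, and its $L^2$ distance from a plane is at most $K$. Allard's theorem \cite{Allard} gives the bound on $\nabla f(x)$, and an interior $C^{1,1/2}$ estimate with constant $CK$.

Center the coordinates at a point $q'\in\Gamma$ lying over a neighborhood of $x$, with $\pi=T_{q'}\Gamma$. Over a ball of geometric radius, $\Gamma$ is the lifted graph of a function $\phi$ with $|\nabla\phi(x')|\leq CK|x'|^{1/2}$. Its Euclidean first variation along $\zeta e_{m+1}$ is $\int\nabla\phi\cdot\nabla\zeta/\sqrt{1+|\nabla\phi|^2}$. By \eqref{e:fv-error}, Lemma \ref{l:schauder} applies to $\phi$.

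So the quadratic mean oscillation of the tangent plane of $\Gamma$ in $\bB_s(q')$ is at most $CKs$, for all such $q'$ and all small $s$. By Campanato's criterion the tangent plane is $CK$-Lipschitz.
\end{proof}

\section{Sharpness}\label{s:example}

The following example extends to all $Q$ the mod $4$ example of \cite{White79}; see also \cite[Section 1]{Linear}. Let $f(x)=\log(\cos x_2/\cos x_1)$ be Scherk's solution of the minimal surface equation in $B_1\subset\R^m$, and fix $1\leq k<Q$. Let $T$ consist of $k$ copies of the graph of $0$ and $Q-k$ copies of the graph of $f$, all oriented by the sign of $f$.

Then $T$ is, mod $2Q$, the boundary of the $\mathbb Z_{2Q}$-valued function $\chi$ on $B_1\times\R$ given by
\[
\chi=\begin{cases}0&\mbox{below both graphs,}\\ k&\mbox{on }\{0<x_{m+1}<f\},\\ Q+k&\mbox{on }\{f<x_{m+1}<0\},\\ Q&\mbox{above both graphs.}\end{cases}
\]
Every competitor in this cylinder is the boundary of a function $\chi'$ that agrees with $\chi$ outside a compact set. The distance between two elements of $\mathbb Z_{2Q}$ is the number of sets $\{i,\dots,i+Q-1\}$, $1\leq i\leq Q$, that contain exactly one of them. So the mass mod $2Q$ of the competitor is the sum of the perimeters of the $Q$ sets $\{\chi'\in\{i,\dots,i+Q-1\}\}$.

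For $\chi$ these sets are the epigraphs of $0$ and of $f$, which minimize perimeter in the cylinder. Hence $T$ is area minimizing mod $2Q$.

Since $f=\frac12(x_1^2-x_2^2)+O(|x|^4)$, the origin is a singular point with tangent cone $Q\cur{\R^m}$, and $\rho^{-2}\bE(T,\R^m,0,\rho)$ has a positive limit. At the origin $|A_T|$ tends to $0$ along one graph and to $\sqrt2$ along the other.

\end{document}
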